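\documentclass[11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb,amsthm,times}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assump}{Assumption}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\diff}{\,{\rm d}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}

\begin{document}

\title[Coordination games with periodic opportunities and L\'evy shocks]{Uniqueness of equilibrium in coordination games with periodic revision opportunities and L\'evy shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study games in which a continuum of players act only at Poisson arrival times, while their payoffs move with a common fundamental. Burdzy, Frankel and Pauzner showed that Brownian shocks of any size make the equilibrium of the two-action coordination game unique. We determine all L\'evy processes with this property: they are exactly those of unbounded variation. Uniqueness then holds for any finite number of actions and populations and, in the two-action game, risk dominance is selected as frictions vanish, whatever the jumps. We also treat the debt-run game of He and Xiong, who proved uniqueness among symmetric monotone equilibria in a Brownian model. For a L\'evy process that is not a subordinator, we prove that the equilibrium is unique among all equilibria if and only if the process is not compound Poisson, and we identify the run threshold through the Wiener--Hopf factors.

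\medskip
\noindent AMS 2020 Subject Classifications: 60G51, 91A15, 91A16, 60G40.
\end{abstract}

\maketitle

\section{Introduction}

We consider a large population of players who gain from acting alike, and whose payoffs depend on a fundamental driven by a L\'evy process $X$. Every player observes $X$ continuously but can act only {\it periodically}, when a private Poisson clock rings. A player who acts must therefore forecast what the others will do before that clock rings again. If the fundamental is constant, optimistic and pessimistic forecasts can both be self-fulfilling \cite{MM}. Shocks to the fundamental may destroy this multiplicity, and this paper answers the question {\it ``Which shocks, however small, leave a single equilibrium when the players may use arbitrary strategies?''}

\vspace{1mm}
{\bf Motivation.}
The question arises in two standard models of dynamic coordination; see \cite{GMP} for a survey of the subject.

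{\it Choice of a sector or a technology.}
In the model of Frankel and Pauzner \cite{FP} and Burdzy, Frankel and Pauzner \cite{BFP}, each player is locked into one of two actions between opportunities. The advantage of an action grows with the fundamental and with the share of players who currently hold it. When the fundamental is a Brownian motion, or a random walk approximating it, the equilibrium is unique. As opportunities become frequent, it prescribes the risk-dominant action.

{\it Debt runs.}
In the model of He and Xiong \cite{HX}, a firm is financed by creditors whose contracts mature at Poisson times. Withdrawals expose the firm to failure, so each creditor solves a stopping problem whose horizon is controlled by the others. For a geometric Brownian fundamental, \cite{HX} proves that there is exactly one symmetric monotone equilibrium. This does not exclude non-monotone, history-dependent or sunspot equilibria. The usual lattice argument does not apply directly either, because in some states a creditor may gain from an early liquidation.

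In both applications the fundamental can jump, and the results above do not say whether uniqueness depends on continuity of paths, on the Gaussian law, or on something else.

\vspace{1mm}
{\bf Mathematical contributions.}
Our results are as follows.
\begin{enumerate}
\item If $X$ has unbounded variation, then every coordination game satisfying Assumption \ref{A1} has a {\it unique} equilibrium. There may be any finite number of populations and ordered actions. If $X$ has bounded variation, then uniqueness {\it fails} for all small shock sizes in a two-action game (Theorem \ref{thm:coord}).
\item Let $X$ not be a subordinator. The debt-run game has a unique equilibrium from every initial state, among {\it all} equilibria, if and only if $X$ is not a compound Poisson process. Its threshold is the root of one explicit equation (Theorem \ref{thm:debt}).
\item If $X$ has unbounded variation and the coordination game has a potential, then its equilibrium maximises the expected discounted potential. Consequently, the risk-dominance theorem of \cite{BFP,FP} holds for every such $X$ (Theorem \ref{thm:select}).
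\end{enumerate}
For example, small symmetric $\alpha$-stable shocks select an equilibrium in all our coordination games exactly when $\alpha\geq1$. In the debt-run game they do so for every $\alpha\in(0,2]$. As far as we know, (2) and the many-action case of (1) are new even for Brownian motion.

The uniqueness theorem of \cite{BFP,FP} was extended to heterogeneous players with two actions in \cite{GP17}. It was extended to endogenous frictions and to certain seasonal and mean-reverting diffusions in \cite{FB}; we do not treat those features. Related selection results concern static global games with many actions \cite{FMP} and games with learning \cite{KLU}. For mean field games, uniqueness has been restored by common noise in linear-quadratic models \cite{FT}, and by noise acting on the whole population distribution \cite{BCCD,Del}. Here the noise is one-dimensional and enters only the payoffs. Existence results for mean field models of bank runs are in \cite{CDL}.

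Our starting point is the method of P\'erez, Rodosthenous and Yamazaki \cite{PRY}, developed for a two-player stopping game. They replace an opponent who acts at Poisson times in some region by an additional discount, proportional to the occupation time of that region. They treat the discounted problem by averaging over an extremum of $X$, following \cite{LZ,RZ,Surya}, without imposing smooth fit. We apply this idea to a continuum of opponents. In the debt-run game, a creditor's own clock and the failures caused by the others merge into a single occupation-time discount. This reveals a monotone structure that the original payoffs lack (Lemma \ref{lem:reduce}), and an averaging identity then locates the threshold. Once the clocks are written as discount rates, both games become instances of one monotone forward--backward system.

To prove uniqueness for this system, we construct extremal solutions by monotone iteration, as in \cite{Topkis,OTH,DFFN}, and translate one against the other, as in \cite{BFP,FP}. In the Brownian case the translation argument relies on a separate study of the discontinuous population dynamics \cite{BFP98}. The new step is a first-passage argument that replaces that study (Lemma \ref{lem:cont}). Poisson clocks allow the population to move only at bounded speed. By Rogozin's theorem, a process of unbounded variation immediately outruns any bounded speed. This forces the extremal values to be continuous, which is all that the translation argument needs.

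\vspace{1mm}
{\bf Structure of the paper.}
Section \ref{sec:problem} defines the two games. Section \ref{sec:fluct} collects the fluctuation theory we use and proves the averaging identity. Section \ref{sec:threshold} constructs threshold equilibria of the debt-run game. Section \ref{sec:unique} proves uniqueness over all strategies and its converses, and Section \ref{sec:select} identifies the selected equilibrium. Two technical lemmas are proved in Appendix \ref{app}.

\section{Problem formulation}\label{sec:problem}

Let $(\Omega,\F,(\F_t)_{t\geq0},\p)$ satisfy the usual conditions. Let $X$ be an adapted real L\'evy process with $X_0=0$, whose increments after $t$ are independent of $\F_t$. The filtration represents public information and may contain arbitrary sunspots. The fundamental is $Y=x+X$, where $x\in\R$. We write
\[
\E_t:=\E[\,\cdot\mid\F_t],\qquad U^qF(x):=\E\int_0^\infty e^{-qt}F(x+X_t)\diff t,\quad q>0 .
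\]
For vectors, $|\cdot|$ is the maximum norm, $\leq$ is the coordinatewise order, and $\ll$ means strict inequality in every coordinate. A scalar is identified with the constant vector. Inequalities between processes, and uniqueness, are understood $\diff t\otimes\p$-a.e.

\subsection{The coordination game}
There are finitely many populations $p$, each a continuum. Members of population $p$ have actions $0,\dots,d_p$, revise at rate $\lambda_p>0$ and discount at rate $r>0$. We index coordinates by $i=(p,k)$, $1\leq k\leq d_p$, and put $\lambda_i:=\lambda_p$, $d:=\sum_pd_p$ and
\[
A:=\prod_p\big\{(a_{p,1},\dots,a_{p,d_p}):1\geq a_{p,1}\geq\dots\geq a_{p,d_p}\geq0\big\}\subset\R^d .
\]
This is a compact convex sublattice of $\R^d$. A {\it control} is a progressively measurable $A$-valued process $a$. Its coordinate $a^{p,k}_t$ is the share, among members of $p$ revising at time $t$, who choose an action at least $k$. Starting from $n\in A$, the corresponding shares in the whole population are
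\begin{equation}\label{forward}
N^i_t=e^{-\lambda_it}n_i+\int_0^t\lambda_ie^{-\lambda_i(t-s)}a^i_s\diff s ,
\end{equation}
and $N_t\in A$. Let $\pi_{p,k}(Y_t,N_t)$ be the flow payoff of action $k$ minus that of action $k-1$. A choice matters only until the player's next opportunity. The gain at time $t$ from choosing $k$ rather than $k-1$ is therefore
\begin{equation}\label{gain}
w^i_t=\E_t\int_t^\infty e^{-(r+\lambda_i)(s-t)}\pi_i(Y_s,N_s)\diff s,\qquad i=(p,k).
\end{equation}
The revising players all choose optimally exactly when $a_t\in B(w_t)$, where
\[
B(w):=\operatorname*{arg\,max}_{a\in A}\ a\cdot w .
\]
We call $a$ an {\it equilibrium} if $a_t\in B(w_t)$ a.e. No symmetry, monotonicity or Markov property is required of the strategies behind $a$.

\begin{assump}\label{A1}
The function $\pi:\R\times A\to\R^d$ satisfies the following.
\begin{enumerate}
\item[(i)] It is continuous, non-decreasing in $(x,n)$, and Lipschitz in $n$ uniformly in $x$.
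\item[(ii)] There is a bounded continuous $\kappa\geq0$, not identically zero, with $\pi(x',n)\geq\pi(x,n)+\int_x^{x'}\kappa$ for $x\leq x'$.
\item[(iii)] We have $\pi(x,1)\ll0$ for some $x$, and $\pi(x,0)\gg0$ for some $x$.
\item[(iv)] The function $U^r\big(\sup_n|\pi(\cdot,n)|\big)$ is finite on $\R$.
\end{enumerate}
\end{assump}

Part (i) expresses strategic complementarity and part (iii) provides dominance regions. The model of \cite{FP} has $d=1$ and a Brownian $X$.

\subsection{The debt-run game}
Here $d=1$ and $A=[0,1]$. Creditors receive a coupon $r_0$ and discount at rate $r>0$. The firm's project ends at rate $\phi>0$ and then pays $u(Y_t)$ to each creditor. Each contract matures at rate $\lambda>0$. Its holder then either rolls it over, or withdraws the face value $1$ and is replaced. If a share $a_t$ of the maturing contracts is rolled over, the firm fails at rate $\theta\lambda(1-a_t)$, where $\theta>0$, and each creditor recovers $\ell(Y_t)$.

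Put $\rho:=r+\phi$. The value of a contract is the bounded solution of the Bellman equation
\begin{equation}\label{bellman}
V_t=\E_t\int_t^\infty e^{-\int_t^s(\rho+\lambda+\theta\lambda(1-a_z))\diff z}\Big[r_0+\phi u(Y_s)+\theta\lambda(1-a_s)\ell(Y_s)+\lambda(V_s\vee1)\Big]\diff s ,
\end{equation}
obtained by conditioning on the next maturity (cf.\ \cite{DW,HX}). The right-hand side is a contraction with modulus $\lambda/(\rho+\lambda)$, so $V$ is well defined for bounded $u$ and $\ell$. A control $a$ is an {\it equilibrium} if $a_t=1$ on $\{V_t>1\}$ and $a_t=0$ on $\{V_t<1\}$. Equivalently, $a_t\in B(V_t-1)$ a.e.

\begin{assump}\label{A2}
The process $X$ is not a subordinator. The functions $u$ and $\ell$ are bounded, continuous and non-decreasing, with
\[
\ell(\infty)=1\qquad\text{and}\qquad r_0+\phi u(-\infty)<\rho<r_0+\phi u(\infty).
\]
There is a bounded continuous $\kappa\geq0$, positive on $(-\infty,0)$, with $\phi u(x')\geq\phi u(x)+\int_x^{x'}\kappa$ for $x\leq x'$.
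\end{assump}

This covers the specification of \cite{HX}, in which $u(x)=1\wedge e^x$, $\ell(x)=1\wedge(\ell_0+\ell_1e^x)$ with $\ell_0,\ell_1>0$, and $r<r_0<r+\phi$.

\section{Fluctuation identities}\label{sec:fluct}

\subsection{Known results}
Let $S_q$ and $I_q$ be the supremum and the infimum of $X$ up to an independent exponential time of rate $q$. Define $\Psi$ by $\E e^{{\rm i}\xi X_t}=e^{-t\Psi(\xi)}$.

\begin{remark}\label{rem:facts}
We use the following classical facts.
\begin{enumerate}
\item[(i)] If $X$ has unbounded variation, then $\liminf_{t\downarrow0}X_t/t=-\infty$ a.s.\ (\cite{Rog}; \cite[Theorem 47.1]{Sato}), and $X_t$ has support $\R$ for $t>0$ (\cite[Theorem 24.10]{Sato}).
\item[(ii)] If $X$ has bounded variation, then $X_t/t$ has a finite limit a.s.\ as $t\downarrow0$ (\cite[Theorem 43.20]{Sato}).
\item[(iii)] If $X$ is neither zero nor compound Poisson, it leaves $0$ immediately. By Blumenthal's law, it a.s.\ enters $(-\infty,0)$ immediately or it a.s.\ enters $(0,\infty)$ immediately.
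\item[(iv)] If $X$ is not a subordinator, then $\p(X_t<-\varepsilon)>0$ for some $t,\varepsilon>0$. Hence $\p(X_{jt}<-j\varepsilon)>0$ for all $j\geq1$, and $I_q$ is unbounded below.
\item[(v)] The Wiener--Hopf factorisation (\cite[Section 45]{Sato}) states that
\[
\E e^{{\rm i}\xi S_q}=\exp\int_0^\infty\frac{e^{-qt}}{t}\,\E\big[e^{{\rm i}\xi X_t}-1;X_t>0\big]\diff t,
\qquad
\E e^{{\rm i}\xi S_q}\,\E e^{{\rm i}\xi I_q}=\frac{q}{q+\Psi(\xi)} .
\]
The first formula holds for $I_q$ with $X_t<0$ in place of $X_t>0$.
\end{enumerate}
\end{remark}

\subsection{An averaging identity}
Fix $\rho,\beta>0$, put $q:=\rho+\beta$, and let
\begin{equation}\label{Z}
Z:=S_\rho+I_q,\qquad\text{where $S_\rho$ and $I_q$ are independent.}
\end{equation}
The next lemma concerns a value that is discounted at rate $q$ where it is negative, and at rate $\rho$ where it is positive. Wiener--Hopf factors taken at two different rates also appear in the study of Poisson observations and occupation times \cite{AI,WZY}.

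\begin{lemma}\label{lem:average}
Let $F$ and $v$ be bounded Borel functions with $v=U^q(F+\beta v^+)$. If $v\leq0$ on $(-\infty,y]$ and $v\geq0$ on $[y,\infty)$, then $\E F(y+Z)=0$.
\end{lemma}

\begin{proof}
A finite signed measure $\chi$ acts on bounded functions by $\chi F(x):=\int F(x+z)\chi({\rm d}z)$, so that composition corresponds to convolution. The measure
\[
\Lambda:=\int_0^\infty t^{-1}(e^{-\rho t}-e^{-qt})\,\p(X_t\in\cdot)\diff t
\]
is finite. Let $\Lambda_+$ and $\Lambda_-$ be its restrictions to $(0,\infty)$ and $(-\infty,0)$. Let $\chi_\pm$ be the compound Poisson laws with L\'evy measures $\Lambda_\pm$. Then $\chi_+$ is carried by $[0,\infty)$. The convolution inverse
\[
\chi_-^{-1}=e^{\Lambda_-(\R)}\sum_{j\geq0}\frac{(-\Lambda_-)^{*j}}{j!}
\]
is a finite signed measure carried by $(-\infty,0]$.

By Remark \ref{rem:facts}.(v), the law of $S_\rho$ is that of $S_q$ convolved with $\chi_+$, and the law of $I_\rho$ is that of $I_q$ convolved with $\chi_-$. Hence $q\chi_+U^qF=\E F(\cdot+Z)$. The Fourier transforms also satisfy
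\[
\widehat\chi_+\widehat\chi_-=\frac{\rho(q+\Psi)}{q(\rho+\Psi)},
\qquad\text{that is,}\qquad
q\,\widehat\chi_+\Big(1-\frac{\beta}{q+\Psi}\Big)=\frac{\rho}{\widehat\chi_-}.
\]
Write the equation for $v$ as $(v^+-\beta U^qv^+)-v^-=U^qF$ and apply $q\chi_+$. This gives
\[
\rho\,\chi_-^{-1}v^+-q\,\chi_+v^-=\E F(\cdot+Z).
\]
At $y$, the first term involves only $v^+$ on $(-\infty,y]$, and the second only $v^-$ on $[y,\infty)$. Both vanish.
\end{proof}

\section{Equilibria in threshold strategies}\label{sec:threshold}

In this section we consider the debt-run game under Assumption \ref{A2}. We set
\[
\beta:=(1+\theta)\lambda,\qquad q:=\rho+\beta,\qquad g:=r_0+\phi u-\rho,\qquad\zeta:=\theta\lambda(1-\ell).
\]
Thus $g$ is non-decreasing, and $\zeta$ is non-negative and non-increasing.

\subsection{Reformulation with occupation-time discounting}

\begin{lemma}\label{lem:reduce}
A control $a$ is an equilibrium if and only if there is a bounded process $w$ such that $a_t\in B(w_t)$ a.e.\ and
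\begin{equation}\label{reduced}
w_t=\E_t\int_t^\infty e^{-q(s-t)}\big[g(Y_s)-(1-a_s)\zeta(Y_s)+\beta w_s^+\big]\diff s .
\end{equation}
In that case $w=V-1$.
\end{lemma}

\begin{proof}
Let $k$ and $F$ be bounded progressive processes, with $k$ bounded below by a positive constant. By integration by parts, a bounded c\`adl\`ag adapted process $W$ satisfies $W_t=\E_t\int_t^\infty e^{-\int_t^sk}F_s\diff s$ if and only if $W+\int_0^\cdot(F_s-k_sW_s)\diff s$ is a martingale. Thus, with $w=V-1$, equation \eqref{bellman} says that $w+\int_0^\cdot D_s\diff s$ is a martingale, where
\[
D=g(Y)-(1-a)\zeta(Y)-\rho w+\lambda w^--\theta\lambda(1-a)w .
\]
If $a\in B(w)$, then $(1-a)w=-w^-$, and therefore
\begin{equation}\label{occupation}
D=g(Y)-(1-a)\zeta(Y)-\big(\rho+\beta1_{\{w<0\}}\big)w=g(Y)-(1-a)\zeta(Y)+\beta w^+-qw .
\end{equation}
So \eqref{bellman} and \eqref{reduced} are equivalent whenever $a\in B(w)$.
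\end{proof}

The middle expression in \eqref{occupation} contains the occupation-time discount of \cite{PRY}, charged on the run region $\{w<0\}$. The benefit of the reformulation is that the integrand in \eqref{reduced} is non-decreasing in each of $Y$, $a$ and $w$.

\subsection{Construction of the threshold}

\begin{proposition}\label{prop:threshold}
With $Z$ as in \eqref{Z}, the equation
\begin{equation}\label{xstar}
r_0+\phi\,\E\,u(x^*+Z)=r+\phi+\theta\lambda\,\E\big[1-\ell(x^*+Z);Z<0\big]
\end{equation}
has a unique root $x^*$. There is also $x^{**}\geq x^*$ such that, for every initial state, both $1_{\{Y\geq x^*\}}$ and $1_{\{Y>x^{**}\}}$ are equilibria.
\end{proposition}

\begin{proof}
{\it Step 1: Existence.} Let $J$ be $(-\infty,0)$ or $(-\infty,0]$. For $y\in\R$, the function
\[
F_y(x):=g(x)-\zeta(x)1_J(x-y)
\]
is bounded and non-decreasing. The map $v\mapsto U^q(F_y+\beta v^+)$ is a contraction with modulus $\beta/q$ and preserves monotonicity. Its fixed point $v_y$ is therefore non-decreasing.

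The function $z\mapsto v_y(y+z)$ solves the same equation with source $g(y+z)-\zeta(y+z)1_J(z)$. For each $z$, this source is continuous in $y\in[-\infty,\infty]$. The Picard iterates inherit this continuity by bounded convergence, and they converge uniformly. Hence $y\mapsto v_y(y)$ extends continuously to $[-\infty,\infty]$. At $y=\infty$ the source is the constant $g(\infty)>0$, and the value is $g(\infty)/\rho>0$. At $y=-\infty$ the source is at most $g(-\infty)<0$, and the value is at most $g(-\infty)/q<0$.

So $v_y(y)=0$ for some $y\in\R$. For any such $y$, the processes $a=1-1_J(Y-y)$ and $w=v_y(Y)$ satisfy \eqref{reduced}, and $a\in B(w)$ by the monotonicity of $v_y$. By Lemma \ref{lem:reduce}, $a$ is an equilibrium.

{\it Step 2: Identification.} Let $x^*$ be such a zero for $J=(-\infty,0)$. Lemma \ref{lem:average} shows that $x^*$ is a root of
\[
y\mapsto\E\big[g(y+Z)-\zeta(y+Z)1_{\{Z<0\}}\big],
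\]
which is \eqref{xstar}. This function is strictly increasing, because $g$ is strictly increasing on $(-\infty,0)$ and $Z$ is unbounded below. So the root is unique.

{\it Step 3: The second threshold.} Passing to $J=(-\infty,0]$ can only decrease $F_y$, and hence $v_y$. For this $J$ we thus have $v_{x^*}(x^*)\leq0$, and Step 1 gives a zero $x^{**}\geq x^*$.
\end{proof}

\section{Uniqueness over all strategies}\label{sec:unique}

Both games are instances of the system formed by \eqref{forward} and
\begin{align}
w^i_t&=\E_t\int_t^\infty e^{-q_i(s-t)}f_i(Y_s,N_s,a_s,w_s)\diff s,\qquad i=1,\dots,d,\label{backward}\\
a_t&\in B(w_t)\quad\text{a.e.}\label{optimal}
\end{align}
We write $q:=\min_iq_i$, $\ol q:=\max_iq_i$ and $\ol\lambda:=\max_i\lambda_i$.

\begin{assump}\label{A3}
The function $f:\R\times A\times A\times\R^d\to\R^d$ satisfies the following.
\begin{enumerate}
\item[(i)] It is continuous and non-decreasing in all variables. For some $C\geq0$ and $\beta\in[0,q)$,
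\[
|f(x,n,a,w)-f(x,n',a,w')|\leq C|n-n'|+\beta|w-w'| .
\]
\item[(ii)] We have $f(x',\cdot)\geq f(x,\cdot)+\int_x^{x'}\kappa$ for $x\leq x'$. Here $\kappa\geq0$ is bounded and continuous, and the continuous function $\widetilde\kappa:=U^{\ol q}\kappa$ is positive on $\R$.
\item[(iii)] We have $f(x,1,1,0)\ll0$ for some $x$, and $f(x,0,0,0)\gg0$ for some $x$.
\item[(iv)] With $h:=1+\sup_{n,a}|f(\cdot,n,a,0)|$, the function $H:=U^{q-\beta}h$ is finite on $\R$.
\end{enumerate}
\end{assump}

This assumption is in force up to and including Theorem \ref{thm:main}. The resolvent equation and the monotonicity of $f$ give
\begin{equation}\label{H}
U^q(h+\beta H)=H,\qquad h(x+y)\leq h(R+y)+h(-R+y)\quad\text{for }|x|\leq R .
\end{equation}
The inequality also holds for $H$, which is thus locally bounded.

We allow bounded $\F_0$-measurable initial data $(Y_0,N_0)$, with $Y=Y_0+X$. A {\it solution} is a triple $(a,N,w)$ satisfying \eqref{forward}, \eqref{backward} and \eqref{optimal}, with $|w|$ bounded by a multiple of $H(Y)$. We always take the c\`adl\`ag version of $w$. By optional stopping, \eqref{backward} then also holds at stopping times.

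\subsection{Preliminary results}
The following two lemmas are proved in Appendix \ref{app}. The first is a standard lattice fact (cf.\ \cite{Topkis}).

\begin{lemma}\label{lem:B}
The correspondence $B$ has a closed graph. Each set $B(w)$ has a greatest element $\ol b(w)$ and a least element $\ul b(w)$, and these are Borel and non-decreasing in $w$. If $w\ll w'$, then $\ol b(w)\leq\ul b(w')$. Finally, $B(w)=\{1\}$ if $w\gg0$, and $B(w)=\{0\}$ if $w\ll0$.
\end{lemma}

\begin{lemma}\label{lem:back}
Put $C_1:=C/(q-\beta)$.
\begin{enumerate}
\item[(i)] For any initial data and any control $a$, equations \eqref{forward} and \eqref{backward} determine a unique process $w=w[a]$ in the above class. It satisfies $|w_t|\leq H(Y_t)$ a.s.\ for each $t$.
\item[(ii)] There is $M>0$, independent of the initial data and the control, such that for each $t$, a.s., $w_t\ll0$ on $\{Y_t\leq-M\}$ and $w_t\gg0$ on $\{Y_t\geq M\}$.
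\item[(iii)] Consider a second control and initial data, marked by primes. Suppose that $a\leq a'$, $Y_0\leq Y_0'$ and $N_0\leq N_0'+\delta$, where $\delta\geq0$ is bounded and $\F_0$-measurable. Then, for each $t$, a.s.,
\begin{equation}\label{compare}
w'_t\geq w_t+\int_{Y_t}^{Y'_t}\widetilde\kappa-C_1\delta .
\end{equation}
\end{enumerate}
\end{lemma}

We now fix the constants
\begin{equation}\label{constants}
\kappa_0:=\min_{[-3M,3M]}\widetilde\kappa>0,\qquad L:=C_1/\kappa_0,\qquad K:=L\ol\lambda .
\end{equation}
A rise of $L\delta$ in the fundamental compensates for a fall of $\delta$ in the population shares. More precisely, in the setting of Lemma \ref{lem:back}.(iii),
\begin{equation}\label{cone}
Y_0+L\delta\leq Y_0'\quad\Longrightarrow\quad\ol b(w_t)\leq\ol b(w'_t)\ \text{ and }\ \ul b(w_t)\leq\ul b(w'_t).
\end{equation}
Indeed, if $Y_t\leq-M$ or $Y'_t\geq M$, this follows from Lemma \ref{lem:back}.(ii). Otherwise $[Y_t,Y'_t]\subset[-M,M]$, and \eqref{compare} gives $w'_t\geq w_t$.

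The assumptions and constants are unchanged by the reflection $(Y,N,a,w)\mapsto(-Y,1-N,1-a,-w)$, with the actions relabelled in reverse order. We refer to this as {\it symmetry}.

\subsection{Extremal solutions}
For deterministic initial data $(x,n)$, define
\begin{equation}\label{iteration}
a^{(0)}:=1,\qquad a^{(j+1)}:=\ol b\big(w[a^{(j)}]\big).
\end{equation}
By \eqref{compare} with $\delta=0$ and induction, both $a^{(j)}$ and $w[a^{(j)}]$ decrease in $j$. Their limits satisfy \eqref{backward} by dominated convergence, and \eqref{optimal} because $B$ has a closed graph. We obtain a solution, whose control we denote by $\ol a^{x,n}$. Starting from $0$ and using $\ul b$ gives a solution with control $\ul a^{x,n}$.

Conditioning a functional of $X$ on $\F_t$ is the same as conditioning it on the past of $X$. These two solutions are therefore functionals of $X$, and the same functionals on every filtered space. In particular, their initial values $w_0$ are deterministic. We denote them by $\ol v(x,n)$ and $\ul v(x,n)$, and put
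\[
\ol\alpha:=\ol b(\ol v),\qquad\ul\alpha:=\ul b(\ul v).
\]

\begin{lemma}\label{lem:dom}
Let $(a,N,w)$ be a solution, $\tau$ a stopping time, $\delta\geq0$ an $\F_\tau$-measurable variable, and $(y,m)\in\R\times A$. On the event
\[
E:=\{\tau<\infty,\ Y_\tau+L\delta\leq y,\ N_\tau\leq m+\delta\}
\]
we have
\[
a_{\tau+\cdot}\leq\ol a^{y,m},\qquad w_\tau\leq\ol v(y,m)+C_1\delta,\qquad\ol b(w_\tau)\leq\ol\alpha(y,m),
\]
where $\ol a^{y,m}$ is driven by $X_{\tau+\cdot}-X_\tau$. Likewise, on $\{\tau<\infty,\ y+L\delta\leq Y_\tau,\ m\leq N_\tau+\delta\}$,
\[
a_{\tau+\cdot}\geq\ul a^{y,m},\qquad w_\tau\geq\ul v(y,m)-C_1\delta,\qquad\ul b(w_\tau)\geq\ul\alpha(y,m).
\]
\end{lemma}

\begin{proof}
Split $E$ into countably many $\F_\tau$-events on which $Y_\tau$ and $\delta$ are bounded, and condition on one of positive probability. The shifted triple is a solution in the filtration $(\F_{\tau+t})_{t\geq0}$. We may thus assume that $\tau=0$ and $E=\Omega$.

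Let $a^{(j)}$ be the sequence \eqref{iteration} for $(y,m)$. Clearly $a\leq a^{(0)}$. If $a\leq a^{(j)}$, then \eqref{optimal} and \eqref{cone} give $a\leq\ol b(w)\leq a^{(j+1)}$. Hence $a\leq\ol a^{y,m}$. The other two inequalities are \eqref{compare} and \eqref{cone} at $t=0$, with $a'=\ol a^{y,m}$. The second assertion follows by symmetry.
\end{proof}

Taking $\tau=\delta=0$ shows that every solution from $(x,n)$ satisfies $\ul a^{x,n}\leq a\leq\ol a^{x,n}$. It also shows that $\ol v$ and $\ul v$ are non-decreasing.

\subsection{Continuity via first passage}
We measure the size of a control by $\mathcal M(a):=\E\int_0^\infty e^{-t}\sum_ia^i_t\diff t$.

\begin{lemma}\label{lem:cont}
Suppose that $X_t+Kt$ a.s.\ enters $(-\infty,0)$ immediately. Then, for every $R>0$, as $\varepsilon\downarrow0$,
\[
\ol v(x,n)-\ol v(x-\varepsilon,n)\to0\qquad\text{and}\qquad\mathcal M(\ol a^{x,n})-\mathcal M(\ol a^{x-\varepsilon,n})\to0,
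\]
uniformly in $|x|\leq R$ and $n\in A$.
\end{lemma}

\begin{proof}
Both differences are non-negative by Lemma \ref{lem:dom}. Let $\tau:=\inf\{t>0:X_t+Kt<-\varepsilon\}$. By hypothesis, $\tau\downarrow0$ a.s.\ as $\varepsilon\downarrow0$. Consider the maximal solution from $(x,n)$ and take $\delta:=\ol\lambda\tau$. On $\{\tau<\infty\}$,
\[
N_\tau\leq n+\delta\qquad\text{and}\qquad Y_\tau+L\delta=x+X_\tau+K\tau\leq x-\varepsilon .
\]
So Lemma \ref{lem:dom} applies with $(y,m)=(x-\varepsilon,n)$. Its first inequality gives
\[
\mathcal M(\ol a^{x,n})\leq d\,\E[1-e^{-\tau}]+\mathcal M(\ol a^{x-\varepsilon,n}),
\]
which proves the second claim.

For the first, put $\widehat h(y):=(h+\beta H)(R+y)+(h+\beta H)(-R+y)$. By \eqref{H}, $|f(Y_s,N_s,a_s,w_s)|\leq\widehat h(X_s)$ and $U^q\widehat h(0)<\infty$. Split \eqref{backward} at $\tau$ and use $w_\tau\leq\ol v(x-\varepsilon,n)+C_1\ol\lambda\tau$. This yields
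\[
\ol v_i(x,n)-\ol v_i(x-\varepsilon,n)\leq\E\int_0^\tau e^{-qs}\widehat h(X_s)\diff s+H(x-\varepsilon)\,\E[1-e^{-q_i\tau}]+C_1\ol\lambda\,\E[\tau e^{-q\tau};\tau<\infty].
\]
Each term tends to zero by dominated convergence, with the required uniformity.
\end{proof}

\subsection{The uniqueness theorem}

\begin{theorem}\label{thm:main}
Let Assumption \ref{A3} hold, and let $K$ be given by \eqref{constants}. Suppose that $X_t+Kt$ a.s.\ enters $(-\infty,0)$ immediately, or that $X_t-Kt$ a.s.\ enters $(0,\infty)$ immediately. Then the system has exactly one solution from each $(x,n)\in\R\times A$. This solution is adapted to $X$ and satisfies $w_t=v(Y_t,N_t)$. The function $v$ is continuous, non-decreasing in $n$, and strictly increasing in $x$ in every coordinate.
\end{theorem}

\begin{proof}
By symmetry we may assume the first alternative. Call $c\geq0$ {\it admissible} if
\[
\ol\alpha(x,n)\leq\ul\alpha(x+c,n)\qquad\text{for all }(x,n)\in\R\times A .
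\]
By Lemma \ref{lem:back}.(ii), $2M$ is admissible. Let $c^*\in[0,2M]$ be the infimum of the admissible numbers.

{\it Step 1: For all $c>c^*$ and all $(x,n)$,}
\begin{equation}\label{slide}
\ol a^{x,n}\leq\ul a^{x+c,n}\qquad\text{and}\qquad\ul v(x+c,n)\geq\ol v(x,n)+\int_x^{x+c}\widetilde\kappa .
\end{equation}
Choose an admissible $c'<c$, and $\delta>0$ with $2L\delta<c-c'$. Let $(a,N,w)$ be the maximal solution from $(x,n)$, with fundamental $Y$. Let $(a',N',w')$ be the minimal solution from $(x+c,n)$. Apply Lemma \ref{lem:dom} at deterministic times, and then Fubini's theorem. Almost surely, for a.e.\ $t$ and all $(y,m)\in\R\times A$ with rational coordinates,
\begin{align*}
Y_t+L\delta\leq y,\quad N_t\leq m+\delta\quad&\Longrightarrow\quad a_t\leq\ol\alpha(y,m),\\
y+c'+L\delta\leq Y_t+c,\quad m\leq N'_t+\delta\quad&\Longrightarrow\quad a'_t\geq\ul\alpha(y+c',m).
\end{align*}
The two conditions on $y$ define an interval of positive length. If $N_t\leq N'_t+\delta/2$, the two conditions on $m$ hold for every $m\in A$ within $\delta/2$ of $N'_t$. Since $c'$ is admissible, we conclude that a.s., for a.e.\ $t$,
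\[
N_t\leq N'_t+\delta/2\quad\Longrightarrow\quad a_t\leq a'_t .
\]
Let $T$ be the infimum of the times at which $N_t\leq N'_t+\delta/2$ fails. If $T<\infty$, then \eqref{forward} gives $N_T\leq N'_T$, which contradicts the continuity of $N$ and $N'$. Hence $T=\infty$ and $a\leq a'$. The second inequality in \eqref{slide} is now \eqref{compare} with $\delta=0$.

{\it Step 2: $c^*=0$.} Suppose that $c^*>0$. By Lemma \ref{lem:cont}, there is $\varepsilon\in(0,c^*)$ such that
\[
\ol v(x,n)\ll\ol v(x-\varepsilon,n)+\kappa_0c^*\qquad\text{for }|x|\leq M,\ n\in A .
\]
Apply \eqref{slide} at $x-\varepsilon$ with $c=c^*+\varepsilon/2$. For $|x|\leq M$ the interval of integration lies in $[-3M,3M]$, so
\[
\ol v(x,n)\ll\ul v(x+c^*-\varepsilon/2,n).
\]
Lemma \ref{lem:B} then gives $\ol\alpha(x,n)\leq\ul\alpha(x+c^*-\varepsilon/2,n)$ for $|x|\leq M$. For $x<-M$ the left-hand side is $0$, and for $x>M$ the right-hand side is $1$. Thus $c^*-\varepsilon/2$ is admissible, a contradiction.

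{\it Step 3: Uniqueness.} By Steps 1 and 2, $\ol a^{x-\varepsilon,n}\leq\ul a^{x,n}\leq\ol a^{x,n}$ for every $\varepsilon>0$. Lemma \ref{lem:cont} gives $\mathcal M(\ul a^{x,n})=\mathcal M(\ol a^{x,n})$. So the two extremal controls coincide, and every solution equals them.

{\it Step 4: Properties of $v:=\ol v=\ul v$.} We have already noted monotonicity, and \eqref{slide} makes it strict in $x$. By Lemma \ref{lem:dom}, $v(x,n)\leq v(x+L\delta,n')+C_1\delta$ whenever $|n-n'|\leq\delta$. Together with Lemma \ref{lem:cont}, this proves joint continuity. Finally, apply both parts of Lemma \ref{lem:dom} at time $t$, for all rational $\delta>0$ and $(y,m)$. Letting $\delta\to0$ and $(y,m)\to(Y_t,N_t)$ gives $w_t=v(Y_t,N_t)$ a.s.
\end{proof}

\subsection{Necessary and sufficient conditions for the two games}

\begin{theorem}\label{thm:coord}
Let $X$ be a real L\'evy process.
\begin{enumerate}
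\item[(i)] If $X$ has unbounded variation, then every coordination game satisfying Assumption \ref{A1} has exactly one equilibrium from each initial state. It has the form described in Theorem \ref{thm:main}.
\item[(ii)] Suppose that $X$ has bounded variation, and fix $r,\lambda,t_0>0$ and $\varepsilon\in(0,1)$. For $\sigma>0$, consider the game with $d=1$, initial state $(0,1/2)$ and
\[
\pi(x,n)=n-\tfrac12+\tanh(\sigma x),
\]
which satisfies Assumption \ref{A1}. For all small $\sigma$ it has equilibria $\ol a$ and $\ul a$ such that, with probability at least $1-\varepsilon$, $\ol a=1$ and $\ul a=0$ a.e.\ on $[0,t_0]$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{gain}, the equilibria are the solutions of the system with $f=\pi$, $q_i=r+\lambda_i$ and $\beta=0$.

{\it Proof of part} (i). By Remark \ref{rem:facts}.(i), $\widetilde\kappa>0$, so Assumption \ref{A3} holds. By the same remark, $X_t+Kt$ enters $(-\infty,0)$ immediately. Theorem \ref{thm:main} applies.

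{\it Proof of part} (ii). We may take $\kappa(x)=\sigma/\cosh^2(\sigma x)>0$, so Assumption \ref{A3} holds and the extremal equilibria $\ol a$ and $\ul a$ exist. Recall that $q=r+\lambda$.

Let $\widehat N$ be the path from $1/2$ under the control $1_{[0,t_1)}$, and put $\widehat w_t:=\int_t^\infty e^{-q(s-t)}(\widehat N_s-\frac12)\diff s$. Then
\[
\widehat w_{t_1}=\frac{1-e^{-\lambda t_1}/2}{q+\lambda}-\frac1{2q}.
\]
As $\lambda<q$, we can fix $t_1\geq t_0$ such that this is positive. Since $\widehat N\geq1/2$ on $[0,t_1]$, we have $\widehat w\geq\gamma:=e^{-qt_1}\widehat w_{t_1}>0$ on that interval. By Remark \ref{rem:facts}.(ii), there is $D>0$ with
\[
\p\Big(\sup_{0<t\leq t_1}|X_t|/t>D\Big)\leq\varepsilon\wedge\frac{q\gamma}{2}.
\]

Let $T:=\inf\{t>0:X_t<-Dt\}$ and $a:=1_{[0,T\wedge t_1)}$. On $\{T\geq t_1\}$, the control $a$ generates the path $\widehat N$. On $\{t<T\wedge t_1\}$ we have $X_t\geq-Dt$. There, $T<t_1$ requires $X_s-X_t<-D(s-t)$ for some $s\in(t,t_1)$, so $\p(T<t_1\mid\F_t)\leq q\gamma/2$. Consequently,
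\[
w[a]_t\geq\gamma-\frac\gamma2+\E\int_0^\infty e^{-qs}\tanh\big(\sigma(X_s-Dt_1)\big)\diff s\qquad\text{on }\{t<T\wedge t_1\}.
\]
The expectation tends to $0$ as $\sigma\downarrow0$. For small $\sigma$ the right-hand side is positive, and so $a\leq\ol b(w[a])$. Induction in \eqref{iteration}, using \eqref{compare}, gives $a\leq\ol a$.

Thus $\ol a=1$ a.e.\ on $[0,t_1]$, on the event that $|X_t|\leq Dt$ for all $t\leq t_1$. By symmetry, for small $\sigma$ we also have $\ul a=0$ there on the same event.
\end{proof}

\begin{theorem}\label{thm:debt}
Under Assumption \ref{A2}, the debt-run game has a unique equilibrium from every initial state if and only if $X$ is not a compound Poisson process. In that equilibrium, maturing creditors withdraw exactly when $Y_t<x^*$, where $x^*$ is the root of \eqref{xstar}.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:reduce}, the equilibria are the solutions of the system with $q_1=\rho+\beta$ and
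\[
f(x,n,a,w)=g(x)-(1-a)\zeta(x)+\beta w^+ .
\]
Here $H$ is bounded above and away from zero, so the growth condition on $w$ is boundedness. Assumption \ref{A3} follows from Assumption \ref{A2} and Remark \ref{rem:facts}.(iv). Since $f$ does not depend on $n$, we have $C=K=0$.

If $X$ is not compound Poisson, Remark \ref{rem:facts}.(iii) and Theorem \ref{thm:main} give uniqueness, and Proposition \ref{prop:threshold} identifies the equilibrium. If $X$ is compound Poisson, start from $x=x^*$. Until the first jump, one equilibrium of Proposition \ref{prop:threshold} equals $1$ and the other equals $0$.
\end{proof}

\section{The selected equilibrium}\label{sec:select}

We return to the coordination game. A continuous function $\Pi:\R\times A\to\R$ with $\Pi(\cdot,0)=0$ is a {\it potential} if there are weights $\mu_i>0$, constant within each population, such that
\begin{equation}\label{potential}
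\Pi(x,n')-\Pi(x,n)=\int_0^1\sum_i\mu_i\,\pi_i\big(x,n+s(n'-n)\big)(n'_i-n_i)\diff s,\qquad n,n'\in A .
\end{equation}
When $d=1$, the function $\Pi(x,n)=\int_0^n\pi(x,l)\diff l$ is always a potential. Action $1$ is then called {\it risk dominant} at $x$ if $\Pi(x,1)>0$, and action $0$ if $\Pi(x,1)<0$.

For deterministic games, Hofbauer and Sorger \cite{HS} showed that maximisers of the discounted potential are equilibria. A related link with a planner's problem is used in \cite{GP16}. Combined with Theorem \ref{thm:coord}, this observation identifies the equilibrium without any computation involving the law of $X$.

\begin{theorem}\label{thm:select}
Let $X$ have unbounded variation, let Assumption \ref{A1} hold, and let $\Pi$ be a potential.
\begin{enumerate}
\item[(i)] The equilibrium is the unique control maximising $\mathcal J(a):=\E\int_0^\infty e^{-rt}\Pi(Y_t,N_t)\diff t$.
\item[(ii)] As $\min_p\lambda_p\to\infty$, the equilibrium from any fixed initial state satisfies
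\[
\E\int_0^\infty e^{-rt}\Big(\max_{m\in A}\Pi(Y_t,m)-\Pi(Y_t,N_t)\Big)\diff t\longrightarrow0 .
\]
\item[(iii)] Let $d=1$ and let action $1$ be risk dominant at $x_0$. For all large $\lambda$, revising players choose action $1$ whenever $Y_t\geq x_0$, whatever the value of $N_t$. The symmetric statement holds for action $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{potential}, $|\Pi(x,n)|$ is at most a multiple of $\sup_m|\pi(x,m)|$. Assumption \ref{A1}.(iv) thus justifies each use of dominated convergence below.

{\it Proof of part} (i). Write $N[a]$ for \eqref{forward}. For controls $a$ and $a'$,
\[
N[a\vee a']-N[a']=N[a]-N[a\wedge a']\geq0\qquad\text{and}\qquad N[a']\geq N[a\wedge a'].
\]
Since $\pi$ is non-decreasing, \eqref{potential} gives $\mathcal J(a\vee a')+\mathcal J(a\wedge a')\geq\mathcal J(a)+\mathcal J(a')$. The deficit $\Delta:=\sup\mathcal J-\mathcal J$ therefore satisfies $\Delta(a\vee a')\leq\Delta(a)+\Delta(a')$. Choose controls with $\Delta(a^{(j)})\leq2^{-j}$. Then $\Delta(\sup_{j>k}a^{(j)})\leq2^{-k}$, so $\limsup_ja^{(j)}$ is a maximiser.

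Now let $a$ be any maximiser, $w:=w[a]$ and $a':=\ol b(w)$. By \eqref{forward}, \eqref{gain} and Fubini's theorem,
\[
0\geq\frac{\rm d}{{\rm d}\varepsilon}\mathcal J\big(a+\varepsilon(a'-a)\big)\Big|_{\varepsilon=0+}=\E\int_0^\infty e^{-rs}\sum_i\mu_i\lambda_i\,(a'_s-a_s)_i\,w^i_s\diff s .
\]
The set $A$ is a product over populations, and $\mu_i\lambda_i$ is constant within each of them. Hence each population contributes a non-negative term to the sum, and all these terms vanish a.e. This means that $a\in B(w)$. By Theorem \ref{thm:coord}.(i), $a$ is the unique equilibrium.

{\it Proof of part} (ii). Let $m^*(x)$ be a Borel selection of maximisers of $\Pi(x,\cdot)$, and put $a:=m^*(Y)$. As $\min_p\lambda_p\to\infty$, we have $N[a]_t\to a_t$ at every Lebesgue point $t>0$ of the path of $a$. So $\mathcal J(a)\to\E\int_0^\infty e^{-rt}\max_m\Pi(Y_t,m)\diff t$. By part (i), the equilibrium does at least as well as $a$.

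{\it Proof of part} (iii). By monotonicity, it suffices to show that $v(x_0,0)>0$ for large $\lambda$. Suppose instead that $v(x_0,0)\leq0$ along a sequence $\lambda\to\infty$. Choose $\eta>0$ with $\Pi(\cdot,1)>0$ on $[x_0-3\eta,x_0]$. Start the game at $(x_0-2\eta,0)$, and let $T>0$ be the exit time of $Y$ from $(x_0-3\eta,x_0-\eta)$.

For each $\lambda$ in the sequence, strict monotonicity and continuity give $v(x_0-\eta,\delta)<0$ for some $\delta>0$. Thus $a_t=0$ as long as $t<T$ and $N_t\leq\delta$, which forces $N=0$ on $[0,T)$. The expression in part (ii) is then at least $\E\int_0^Te^{-rt}\Pi(Y_t,1)\diff t$. This is positive and independent of $\lambda$, a contradiction.
\end{proof}

\appendix

\section{Proofs of the preliminary results in Section \ref{sec:unique}}\label{app}

\subsection{Proof of Lemma \ref{lem:B}}
The graph is closed because $A$ is compact and $a\cdot w$ is continuous. Let $w\leq w'$, $a\in B(w)$ and $a'\in B(w')$. Put $e:=a-a\wedge a'=a\vee a'-a'\geq0$. Optimality gives
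\[
0\leq e\cdot w\leq e\cdot w'\leq0 .
\]
Hence $a\wedge a'\in B(w)$ and $a\vee a'\in B(w')$, and $e=0$ if $w\ll w'$.

Taking $w=w'$ shows that $B(w)$ is a compact sublattice, so $\ol b(w)$ and $\ul b(w)$ exist. The general case gives the monotonicity assertions. Since the graph is closed, the coordinates of $\ol b$ are upper semicontinuous and those of $\ul b$ are lower semicontinuous, so they are Borel. The last assertion holds because $0$ and $1$ are the least and greatest elements of $A$. \qed

\subsection{Proof of Lemma \ref{lem:back}}
{\it Proof of} (i). Let $w^{(0)}:=0$, and let $w^{(j+1)}$ be the right-hand side of \eqref{backward} evaluated at $w^{(j)}$. By induction,
\[
|w^{(j+1)}_t-w^{(j)}_t|\leq\beta^j(U^q)^{j+1}h(Y_t),\qquad\text{and}\qquad\sum_{j\geq0}\beta^j(U^q)^{j+1}h=H .
\]
So the iterates converge to a process with $|w_t|\leq H(Y_t)$. It solves \eqref{backward} by \eqref{H} and dominated convergence. The difference of two solutions in our class is at most a fixed multiple of $(\beta U^q)^jH(Y_t)$, for every $j$. This is a tail of the above series, so it tends to zero.

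{\it Proof of} (ii). Let $f^*:=f(\cdot,1,1,0)$ and $G:=U^{q-\beta}|(f^*)^+|$. The function $G$ is non-decreasing and at most $H$. By Assumption \ref{A3}.(iii), it tends to $0$ at $-\infty$. If $w^{(j)}\leq G(Y)$, then $f_i(Y,N,a,w^{(j)})\leq(f_i^*+\beta G)(Y)$, and hence
\[
w^{(j+1),i}_t\leq U^{q_i}(f_i^*+\beta G)(Y_t)\leq U^q\big(|(f^*)^+|+\beta G\big)(Y_t)=G(Y_t).
\]
By induction and passage to the limit, $w^i_t\leq U^{q_i}(f_i^*+\beta G)(Y_t)$. By monotone convergence, this function tends to $f_i^*(-\infty)/q_i\in[-\infty,0)$ at $-\infty$. This proves the assertion on $\{Y_t\leq-M\}$ for large $M$. The other one follows in the same way from $f(\cdot,0,0,0)$.

{\it Proof of} (iii). By \eqref{forward}, $N\leq N'+\delta$. Suppose that $w^{(j)}\leq w'^{(j)}+C_1\delta$, which is true for $j=0$. By Assumption \ref{A3}.(i)--(ii),
\begin{align*}
f(Y,N,a,w^{(j)})&\leq f\big(Y,N\vee N',a',w^{(j)}\vee w'^{(j)}\big)\\
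&\leq f(Y',N',a',w'^{(j)})-\int_Y^{Y'}\kappa+(C+\beta C_1)\delta .
\end{align*}
We have $C+\beta C_1=qC_1\leq q_iC_1$. Since $Y'-Y$ is constant in time,
\[
\E_t\int_t^\infty e^{-q_i(s-t)}\Big(\int_{Y_s}^{Y'_s}\kappa\Big)\diff s=\int_{Y_t}^{Y'_t}U^{q_i}\kappa\geq\int_{Y_t}^{Y'_t}\widetilde\kappa .
\]
Thus \eqref{compare} holds for the iterates of order $j+1$. This continues the induction, and letting $j\to\infty$ completes the proof. \qed

\end{document}
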